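\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Pp}{\mathbb{P}}

\begin{document}

\title{The gap above 1/3 for ordered sets of width two,\\
and a counterexample to its conjectured value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 1/3-2/3 Conjecture asserts that the balance constant of a finite ordered
set other than a chain is at least $1/3$. In width two, equality holds only for
linear sums of singletons and copies of one three-element ordered set. We prove
that every other ordered set of width two has balance constant at least
$15/43=0.348837\ldots$, and we construct one with balance constant
$0.348842\ldots$. This determines the gap above $1/3$ in width two to five
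decimal places. It also disproves Peczarski's conjecture on the size of the gap
for all ordered sets. In addition we give an ordered set of width three whose
balance constant is smaller than the value $14/39$ of Saks.
\end{abstract}

\section{Introduction}

All ordered sets in this paper are finite. We write $e(P)$ for the number of
linear extensions of $P$, and $\Pp(x\prec y)$ for the fraction of them in which
$x$ comes before $y$. The \emph{balance constant} of $P$ is
\[
\delta(P):=\max_{x\neq y}\ \min\{\Pp(x\prec y),\Pp(y\prec x)\},
\]
and it is $0$ for a chain. The 1/3-2/3 Conjecture, which goes back to Kislitsyn
\cite{ki}, says that $\delta(P)\geq 1/3$ unless $P$ is a chain. The value $1/3$
is attained by the ordered set $T$ made of a two-element chain and an isolated
element.

Kahn and Saks \cite{ks} proved the bound $3/11$. Brightwell, Felsner and Trotter
\cite{bft} raised it to $(5-\sqrt5)/10$, and Aires, Chan, Pak and Panova
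\cite{acpp} recently improved this by a small constant. The conjecture holds in
width two \cite{li}, when the cover graph is a forest \cite{za}, when the width
is large enough \cite{ai}, and for ordered sets with at most $14$ elements
\cite{gu}. See \cite{br} for other classes.

The conjecture remains open, and we do not settle it here. Our subject is the
companion question, raised by Brightwell \cite{br}, of how close to $1/3$ a
balance constant can be without being equal to it.

Recall that the \emph{linear sum} of ordered sets $P_1,\dots,P_r$ places all of
$P_i$ below all of $P_j$ whenever $i<j$. Its balance constant is the largest of
the $\delta(P_i)$. An ordered set is \emph{indecomposable} if it is not a linear
sum of two nonempty ordered sets.

\begin{definition}
An ordered set is \emph{exceptional} if it is a linear sum of singletons and
copies of $T$.
\end{definition}

Aigner \cite{aig} showed that an ordered set of width two with $\delta(P)=1/3$
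is exceptional. Sah \cite{sah} showed that there is a gap: a non-exceptional
ordered set of width two has
\[
\delta(P)\geq \frac{-3+5\sqrt{17}}{52}=0.33876\ldots .
\]
Our first result moves this bound to within $6\cdot10^{-6}$ of the truth.

\begin{thm}\label{lower}
If $P$ has width two and is not exceptional, then
$\delta(P)\geq \frac{15}{43}=0.3488372\ldots$.
\end{thm}
Theorem \ref{lower} is proved in Section 2.

Non-exceptional ordered sets with small balance constant were found by Olson and
Sagan \cite{os}, Chen \cite{ch}, Peczarski \cite{pe} and Sah \cite{sah}. The
smallest known values are those of a sequence in \cite{sah}, whose balance
constants tend to a number $\beta=0.348843\ldots$. On the basis of computer
searches, Peczarski \cite{pe} conjectured that no ordered set, of any width, has
its balance constant strictly between $1/3$ and approximately $0.348843$. Sah
likewise suggested that $\beta$ may be optimal. Gupta \cite{gu} recently
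confirmed Peczarski's conjecture for all ordered sets with at most $14$
elements. The conjecture is nevertheless false.

\begin{thm}\label{upper}
There is an ordered set $P$ of width two with $57$ elements such that
\[
\delta(P)=\frac{1580355322}{4530284797}=0.3488423\ldots<0.348843 .
\]
\end{thm}
Theorem \ref{upper} is proved in Section 3. The two theorems together give the
following.

\begin{cor}
The infimum of $\delta(P)$ over the non-exceptional ordered sets of width two
lies between $0.3488372$ and $0.3488424$. In particular it is smaller than
$\beta$.
\end{cor}

Less is known in larger width. To our knowledge, the smallest balance constant
recorded for width at least three is the value $14/39=0.3589\ldots$ of Saks
\cite{sa}; see \cite{br} and \cite[Section 6]{os}. This value is not optimal
either.

\begin{thm}\label{three}
There is an ordered set $Q$ of width three with $15$ elements such that
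$\delta(Q)=\frac{889}{2483}=0.3580\ldots<\frac{14}{39}$.
\end{thm}
Theorem \ref{three} is proved in Section 4.

The proof of Theorem \ref{lower} starts from the argument of Linial \cite{li},
which also underlies the good pairs of Zaguia \cite{za}. One slides an element
along a chain and looks at the place where its distribution function jumps over
the forbidden interval. We do this for nine elements in turn. Lattice path
counts and their log-concavity were already used for this problem by Sah
\cite{sah}. All computations below are exact and can be checked by hand.

\section{Proof of Theorem \ref{lower}}

Let $P$ be the disjoint union of two chains $a_1<\dots<a_m$ and
$b_1<\dots<b_n$. Call the point $(i,j)$ \emph{admissible} if
$\{a_1,\dots,a_i,b_1,\dots,b_j\}$ is a down-set of $P$. Let $c_i$ be the number
of $b$'s below $a_i$ and let $d_i$ be the number of $b$'s not above $a_i$, with
$c_0:=0$ and $d_{m+1}:=n$. Then $(i,j)$ is admissible if and only if
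$c_i\leq j\leq d_{i+1}$. The coordinatewise maximum of two admissible points is
admissible.

The linear extensions of $P$ correspond to the increasing lattice paths from
$(0,0)$ to $(m,n)$ through admissible points. For an admissible point $(i,j)$,
let $L(i,j)$ count such paths from $(0,0)$ to $(i,j)$, and let $R(i,j)$ count
those from $(i,j)$ to $(m,n)$. Both numbers are positive. At all other points we
set $L=R=0$. The recurrences
\begin{equation}\label{rec}
L(i,j)=L(i-1,j)+L(i,j-1),\qquad R(i,j)=R(i+1,j)+R(i,j+1)
\end{equation}
hold at every admissible point other than $(0,0)$ and $(m,n)$ respectively.
In particular,
\begin{equation}\label{mono}
R(i,j)\geq R(i',j')\quad\mbox{if $(i,j)$ is admissible, $i\leq i'$ and $j\leq j'$.}
\end{equation}

\begin{lem}\label{logc}
For each $i$ the sequence $L(i,j)$, $c_i\leq j\leq d_{i+1}$, is log-concave.
\end{lem}
\begin{proof}
For $i=0$ the sequence is constant. For $i\geq1$ and $j$ in the given range,
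$L(i,j)=\sum_{j'=c_i}^{j}L(i-1,j')$. The partial sums of a log-concave sequence
without internal zeros are log-concave, so the lemma follows by induction.
\end{proof}

For the rest of this section we assume that $\delta(P)<15/43$, and we put
\[
w(i,j):=43\,R(i,j)/e(P).
\]
For an element $x$, let $p_k(x)$ be $43$ times the probability that exactly $k$
elements of the other chain precede $x$. Thus
\[
p_j(a_{i+1})=L(i,j)\,w(i+1,j),\qquad p_i(b_{j+1})=L(i,j)\,w(i,j+1).
\]
Each partial sum $p_0(x)+\dots+p_k(x)$ is equal either to $43$ or to
$43\,\Pp(x\prec y)$ for some $y$. Hence no partial sum lies in $[15,28]$. Let
$\theta(x)$ be the least $k$ for which the partial sum exceeds $28$. Then
\begin{equation}\label{jump}
\sum_{k<\theta(x)}p_k(x)<15,\qquad \sum_{k\leq\theta(x)}p_k(x)>28,\qquad
p_{\theta(x)}(x)>13 .
\end{equation}

\begin{lem}\label{ratio}
Suppose that $(i,s)$ and $(i+1,s)$ are admissible, that $k>s$, and that
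\[
L(i,k)\leq \tfrac{13}{15}\big(L(i,s)+\dots+L(i,k-1)\big).
\]
Then $\theta(a_{i+1})<k$. The same holds with the two chains interchanged.
\end{lem}
\begin{proof}
Suppose that $t:=\theta(a_{i+1})\geq k$. By (\ref{jump}), the points $(i,t)$ and
$(i+1,t)$ are admissible. Hence so are $(i,j)$ and $(i+1,j)$ for
$s\leq j\leq t$. From (\ref{mono}) and (\ref{jump}) we get
\[
w(i+1,t)\sum_{j=s}^{t-1}L(i,j)<15\qquad\mbox{and}\qquad w(i+1,t)\,L(i,t)>13 .
\]
So the quantity $\sum_{j=s}^{r-1}L(i,j)/L(i,r)$ is less than $15/13$ for $r=t$.
By Lemma \ref{logc} it is nondecreasing in $r$, and by hypothesis it is at least
$15/13$ for $r=k$. This is a contradiction.
\end{proof}

We are ready to prove Theorem \ref{lower}.

\begin{proof}
Passing to a summand, we may assume that $P$ is indecomposable, has at least two
elements, and is not $T$. We derive a contradiction from $\delta(P)<15/43$.
Since $P$ is indecomposable, both $a_1$ and $b_1$ are minimal. We name the
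chains so that $w(0,1)=43\,\Pp(b_1\prec a_1)<15$.

\medskip
\noindent\textbf{Claim 1:} $w(1,1)>13$, $\ 13<w(2,0)<15$ and $w(0,2)<2$.\\
\emph{Proof of Claim 1:} We have $L(0,0)=L(1,0)=1$ and $L(2,0)\leq1$, so Lemma
\ref{ratio} gives $\theta(b_1)\leq1$. As $p_0(b_1)=w(0,1)<15$, it follows that
$\theta(b_1)=1$. Therefore $w(1,1)>13$ and $w(0,1)+w(1,1)>28$. The remaining
assertions follow from
\[
43=w(0,1)+w(1,1)+w(2,0)\quad\mbox{and}\quad w(0,1)=w(1,1)+w(0,2)<15 .
\]

\noindent\textbf{Claim 2:} $w(2,1)>13/2$.\\
\emph{Proof of Claim 2:} We have $p_0(a_2)=w(2,0)\in(13,15)$ and
$p_1(a_2)=2w(2,1)$. If the claim fails, then $\theta(a_2)\geq2$, and so
$w(2,1)<1$. This gives $w(1,2)=w(1,1)-w(2,1)>12>w(0,2)$. By (\ref{mono}), the
point $(0,2)$ is not admissible. Hence $L(1,j)\leq2$ for all $j$, and
$p_j(a_2)\leq 2w(2,1)<2$ for all $j\geq1$. This contradicts (\ref{jump}).

\medskip
\noindent\textbf{Claim 3:} The points $(1,2)$ and $(3,0)$ are admissible, and
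$(0,2)$ is not.\\
\emph{Proof of Claim 3:} Put $f:=w(1,2)$, $g:=w(3,0)$ and $h:=w(0,2)$. Note that
$h>0$ implies $0<f\leq h$. We have
\[
43=3w(2,1)+2f+g+h,\qquad w(2,1)+f+h<15,\qquad w(2,1)+g<15,
\]
and therefore
\[
f+2h-g<2\qquad\mbox{and}\qquad 2g-2f-h<2 .
\]
If $f=g=0$, then $\{a_1,a_2,b_1\}$ is the only down-set with three elements. It
is then a summand isomorphic to $T$, which we have excluded.

If $f=0<g$, then $g<1$ and $L(2,j)\leq3$ for all $j$. So $p_j(a_3)<3$ for all
$j$, contrary to (\ref{jump}).

If $g=0<f$, then $f,h<2$ and $L(i,1)\leq3$ for all $i$. So $p_i(b_2)<6$ for all
$i$, again contrary to (\ref{jump}).

Hence $f,g>0$. Finally, if $h>0$, then $f\leq h<2$ and $g<4$. This gives
$w(2,1)=w(2,2)+w(3,1)\leq f+g<6$, which contradicts Claim 2.

\medskip
By Claim 3 we know that
\[
L(1,1)=L(1,2)=2,\quad L(2,1)=3,\quad L(3,1)=4,\quad L(2,2)=5,\quad L(3,2)=9,
\]
and that $L(1,j)\leq2$ for all $j$. In particular $L(2,3)\leq7$. Put
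\[
X:=w(2,2),\quad Z:=w(3,1),\quad Y:=w(3,2),\quad F:=w(1,3),\quad G:=w(4,0).
\]
Then $Y\leq Z$ and $w(2,3)=X-Y$. Sorting the paths by their position after four
steps, and expanding $w(0,1)$ by (\ref{rec}), we obtain
\begin{equation}\label{basic}
5X+4Z+2F+G=43,\qquad 2X+Z+F<15 .
\end{equation}

\noindent\textbf{Claim 4:} $5X+2F>28$, $\ 4Z+G<15$ and $Y>13/5$.\\
\emph{Proof of Claim 4:} Since $4\leq\frac{13}{15}(2+3)$, Lemma \ref{ratio} gives
$\theta(b_2)\leq2$. Thus $5X+2F=p_1(b_2)+p_2(b_2)>28$, and $4Z+G<15$ by
(\ref{basic}). Since $7\leq\frac{13}{15}(1+3+5)$, the lemma also gives
$\theta(a_3)\leq2$. As $p_0(a_3)+p_1(a_3)=4Z+G<15$, we have $\theta(a_3)=2$.
Hence $5Y=p_2(a_3)>13$.

\medskip
Note that $Z<15/4$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1:} $(4,1)$ is not admissible.\\
Then $G=0$, $Y=Z$ and $w(2,3)=X-Z$. From (\ref{basic}) we get $3X+2F<17$.
Together with Claim 4 this yields $X>11/2$ and $F<1/4$. Hence
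$w(2,3)>7/4>F$. By (\ref{mono}), the point $(1,3)$ is not admissible, that is,
$F=0$.

Now (\ref{basic}) gives $Z>11/3$, and so $w(2,3)=(43-9Z)/5<2$. We have
$L(2,2)=5$, $L(3,2)=9$ and $L(4,2)\leq9$, so $\theta(b_3)\leq3$ by Lemma
\ref{ratio}. But
\[
p_0(b_3)+\dots+p_3(b_3)=5w(2,3)+9w(3,3)\leq14\,w(2,3)<28,
\]
which contradicts (\ref{jump}).

\medskip
\noindent\textbf{Case 2:} $(4,1)$ is admissible.\\
Put $u:=w(4,1)$, $r:=w(4,2)$ and $t:=w(4,3)$. Then $t\leq r\leq u$ and
\[
u=Z-Y<Z-\tfrac{13}{5}<\tfrac{23}{20}.
\]
Let $\lambda:=L(2,3)\leq7$. If $(3,4)$ is admissible, then $L(3,3)=9+\lambda$
and $L(3,4)\leq11+2\lambda$, and
\[
\frac{11+2\lambda}{4+9+(9+\lambda)}\leq\frac{25}{29}<\frac{13}{15}.
\]
If it is not, then $L(3,4)=0$. Either way, Lemma \ref{ratio} with $s=1$ gives
$\theta(a_4)\leq3$, and therefore
\begin{equation}\label{afour}
G+4u+9r+(9+\lambda)t>28 .
\end{equation}

Suppose that $F>0$. Then $F\geq w(2,3)\geq X-Z$, so $X<5$ by (\ref{basic}).
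Subtracting $5X+2F>28$ from $4X+2Z+2F<30$ gives $2Z<2+X<7$. The left side of
(\ref{afour}) is therefore at most
\[
G+29u<(15-4Z)+29\left(Z-\tfrac{13}{5}\right)=25Z-60.4<27.1,
\]
a contradiction. Hence $F=0$ and $\lambda\leq5$.

Suppose that $G>0$. Then $G\geq u$ by (\ref{mono}), and
$4u+G<15-4Y<4.6$ by Claim 4. So $u<0.92$, and the left side of (\ref{afour}) is
less than $4.6+23\cdot0.92<28$, a contradiction. Hence $G=0$.

We now have $X>28/5$, and (\ref{afour}) gives $4u+9r+14t>28$. Since
$t\leq r\leq u<23/20$, it follows that
\[
u+r+t>\tfrac{28}{9}\qquad\mbox{and}\qquad t>\tfrac{13}{14}.
\]
By (\ref{rec}),
\begin{align*}
w(3,4)&=Z-(u+r+t)<\tfrac{15}{4}-\tfrac{28}{9}=\tfrac{23}{36},\\
w(2,4)&=X-2Z+2u+r>\tfrac{28}{5}-\tfrac{15}{2}+\tfrac{28}{9}>1 .
\end{align*}
So $(2,4)$ is admissible. As $w(2,5)=w(2,4)-w(3,4)>0$, so is $(2,5)$. Next,
\[
w(5,3)=t-w(4,4)\geq t-w(3,4)>\tfrac{13}{14}-\tfrac{23}{36}>\tfrac14,
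\]
whereas
\[
w(5,2)=r-t<\tfrac{23}{20}-\tfrac{13}{14}<\tfrac14 .
\]
By (\ref{mono}), neither $(5,2)$ nor $(5,1)$ is admissible. Thus
$u=r=t>28/27$, and the path counts are as follows.
\[
\begin{array}{c|ccccc}
i&2&3&4&5&6\\ \hline
L(i,3)&5&14&27&27&\leq27\\
L(i,4)&5&19&46&73&\leq100
\end{array}
\]

Lemma \ref{ratio} and the first row give $\theta(b_4)\leq4$. Hence
$27\,w(5,3)=43\,\Pp(a_5\prec b_4)<15$. It follows that
$w(4,4)=t-w(5,3)>13/27$, and so
\[
w(3,5)=w(3,4)-w(4,4)<\tfrac{23}{36}-\tfrac{13}{27}=\tfrac{17}{108}.
\]

Lemma \ref{ratio} and the second row give $\theta(b_5)\leq5$. On the other hand,
$\theta(a_4)\leq3$ implies $\Pp(b_5\prec a_4)\leq\Pp(b_4\prec a_4)<15/43$, so
$\theta(b_5)\geq4$. For $i\in\{4,5\}$, however,
\[
p_i(b_5)\leq73\,w(3,5)<73\cdot\tfrac{17}{108}<13 .
\]
This contradicts (\ref{jump}), and the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{upper}}

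We keep the notation $c_i$, $d_i$, $L$ and $R$ of Section 2, and take $m=29$ and
$n=28$. Define
\[
\begin{array}{c|ccccccccccccccc}
i&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
c_i&0&0&0&2&2&4&4&6&6&7&9&9&9&12&12\\
d_i&1&2&3&4&6&6&8&8&11&11&11&13&14&14&16
\end{array}
\]
and extend the table by $c_{30-i}:=28-d_i$ and $d_{30-i}:=28-c_i$. Let $P$
consist of the chains $a_1<\dots<a_{29}$ and $b_1<\dots<b_{28}$, with
\[
b_j<a_i\ \mbox{ if and only if }\ j\leq c_i,\qquad
a_i<b_j\ \mbox{ if and only if }\ j>d_i .
\]
Both sequences are nondecreasing and $c_i<d_i$, so $P$ is an ordered set of
width two.

List the elements of $P$ as $x_1,\dots,x_{57}$, where $x_{2i-1}:=a_i$ and
$x_{2j}:=b_j$. The map $x_k\mapsto x_{58-k}$ reverses the order of $P$.
Consequently
\begin{equation}\label{sym}
R(i,j)=L(29-i,28-j).
\end{equation}
For $1\leq k\leq56$, let $N_k$ be the number of linear extensions in which
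$x_{k+1}\prec x_k$. The same symmetry gives $N_k=N_{57-k}$.

\begin{lem}\label{consec}
If $N_k\leq N_1\leq e(P)/2$ for all $k\leq28$, then $\delta(P)=N_1/e(P)$.
\end{lem}
\begin{proof}
Suppose that $k<l$ and that $x_k$ and $x_l$ are incomparable. Then $x_l$ lies in
the same chain as $x_{k+1}$, and $x_{k+1}\leq x_l$. So $x_l\prec x_k$ implies
$x_{k+1}\prec x_k$, whence $\Pp(x_l\prec x_k)\leq N_k/e(P)\leq N_1/e(P)$.
Equality holds for $k=1$ and $l=2$.
\end{proof}

The numbers $N_k$ can be read off from the position of the path after $k$ steps.
Indeed, $N_k$ is the sum of $L(i,k-i)R(i,k-i)$ over $i<k/2$ when $k$ is odd, and
over $i>k/2$ when $k$ is even.

We are ready to prove Theorem \ref{upper}.

\begin{proof}
Put $U:=R(12,13)$ and $V:=R(13,12)$. These are the only two admissible points
with $i+j=25$. For $1\leq k\leq25$, Table \ref{tab} lists the admissible points
$(i,k-i)$, the values of $L$ and $R$ at these points, and $N_k$. The values of
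$L$ are obtained from (\ref{rec}) working downwards, and those of $R$ working
upwards. As a check, in every row the products $LR$ add up to
\[
e(P)=274344\,U+391716\,V .
\]

\begin{table}[p]
\centering\scriptsize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{r|l|l|l|l}
$k$&$i$&$L(i,k-i)$&$R(i,k-i)$&$N_k$\\ \hline
1&1, 0&1, 1&[178641, 255069], [95703, 136647]&[95703, 136647]\\
2&2, 1&1, 2&[82938, 118422], [95703, 136647]&[82938, 118422]\\
3&3, 2, 1&1, 3, 2&[23391, 33399], [59547, 85023], [36156, 51624]&[72312, 103248]\\
4&3, 2&4, 5&[23391, 33399], [36156, 51624]&[93564, 133596]\\
5&3, 2&9, 5&[23391, 33399], [12765, 18225]&[63825, 91125]\\
6&4, 3&9, 14&[10626, 15174], [12765, 18225]&[95634, 136566]\\
7&5, 4, 3&9, 23, 14&[2829, 4041], [7797, 11133], [4968, 7092]&[69552, 99288]\\
8&5, 4&32, 37&[2829, 4041], [4968, 7092]&[90528, 129312]\\
9&5, 4&69, 37&[2829, 4041], [2139, 3051]&[79143, 112887]\\
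10&6, 5, 4&69, 106, 37&[1288, 1842], [1541, 2199], [598, 852]&[88872, 127098]\\
11&7, 6, 5&69, 175, 143&[345, 495], [943, 1347], [598, 852]&[85514, 121836]\\
12&7, 6&244, 318&[345, 495], [598, 852]&[84180, 120780]\\
13&7, 6&562, 318&[345, 495], [253, 357]&[80454, 113526]\\
14&8, 7, 6&562, 880, 318&[161, 234], [184, 261], [69, 96]&[90482, 131508]\\
15&9, 8, 7&562, 1442, 1198&[46, 69], [115, 165], [69, 96]&[82662, 115008]\\
16&9, 8&2004, 2640&[46, 69], [69, 96]&[92184, 138276]\\
17&10, 9, 8&2004, 4644, 2640&[12, 19], [34, 50], [35, 46]&[92400, 121440]\\
18&10, 9, 8&6648, 7284, 2640&[12, 19], [22, 31], [13, 15]&[79776, 126312]\\
19&10, 9, 8&13932, 9924, 2640&[12, 19], [10, 12], [3, 3]&[107160, 127008]\\
20&11, 10, 9&13932, 23856, 12564&[5, 10], [7, 9], [3, 3]&[69660, 139320]\\
21&12, 11, 10&13932, 37788, 36420&[1, 4], [4, 6], [3, 3]&[109260, 109260]\\
22&13, 12, 11&13932, 51720, 74208&[0, 1], [1, 3], [3, 3]&[51720, 169092]\\
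23&13, 12, 11&65652, 125928, 74208&[0, 1], [1, 2], [2, 1]&[148416, 74208]\\
24&13, 12, 11&191580, 200136, 74208&[0, 1], [1, 1], [1, 0]&[0, 191580]\\
25&13, 12&391716, 274344&[0, 1], [1, 0]&[274344, 0]
\end{tabular}
\caption{Path counts for $P$. The symbol $[p,q]$ stands for $pU+qV$.}
\label{tab}
\end{table}

With $y:=R(14,14)$ and $z:=R(15,13)$, the next three rows are
\[
\begin{array}{c|l|l|l|l}
k&i&L(i,k-i)&R(i,k-i)&N_k\\ \hline
26&14,13,12&391716,\ 666060,\ 274344&y+2z,\ 2y+z,\ y&391716\,(y+2z)\\
27&15,14,13&391716,\ 1057776,\ 940404&z,\ y+z,\ y&940404\,y\\
28&15,14&1449492,\ 1998180&z,\ y&1449492\,z
\end{array}
\]
By (\ref{sym}) we have $z=L(14,15)$ and $y=L(15,14)$. The points $(13,15)$ and
$(16,13)$ are not admissible. Hence $L(14,15)=L(14,14)=1998180$ and
$L(15,14)=1998180+1449492$, that is,
\[
z=1998180,\qquad y=3447672 .
\]
Therefore $U=3y+z=12341196$ and $V=3y+3z=16337556$, and
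\[
e(P)=9785415161520,\qquad N_1=95703\,U+136647\,V=3413567495520 .
\]

It remains to check that $N_k\leq N_1$ for $k\leq28$. Each of $N_{26}$, $N_{27}$
and $N_{28}$ is less than $3.3\cdot10^{12}$. For $k\leq15$, and for $k=17,18$,
neither coefficient of $N_k$ exceeds the corresponding coefficient of $N_1$. For
the other eight values of $k$, the inequality $N_k\leq N_1$ is the following
condition on $\rho:=U/V$.
\[
\begin{array}{c|r@{\,}c@{\,}l@{\qquad}c|r@{\,}c@{\,}l}
k=16&3519\rho&\geq&1629&k=22&43983\rho&\geq&32445\\
k=19&11457\rho&\leq&9639&k=23&52713\rho&\leq&62439\\
k=20&26043\rho&\geq&2673&k=24&95703\rho&\geq&54933\\
k=21&13557\rho&\leq&27387&k=25&178641\rho&\leq&136647
\end{array}
\]
All eight conditions hold throughout the interval $0.74\leq\rho\leq0.76$, and
$\rho=0.755\ldots$. By Lemma \ref{consec} we conclude that
$\delta(P)=N_1/e(P)$. Dividing numerator and denominator by $2160$ gives the
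fraction in the statement.
\end{proof}

\section{Proof of Theorem \ref{three}}

Let $S$ be the ordered set on $\{1,\dots,7\}$ in which $1$ is covered by $3$ and
$4$, each of $2$ and $3$ is covered by $5$ and $6$, and each of $4$ and $5$ is
covered by $7$. Its incomparable pairs are
\[
12,\ 23,\ 24,\ 34,\ 45,\ 46,\ 56,\ 67 .
\]
Let $S^*$ be a copy of the dual of $S$ on $\{9,\dots,15\}$, in which $16-s$
corresponds to $s$. We form $Q$ from the linear sum of $S$ and $S^*$ by adding
an element $8$ that covers $5$ and is covered by $11$.

The set $\{2,3,4\}$ is an antichain, and $Q$ is the union of the chains
\[
\{1,3,5,8,11,13,15\},\qquad\{2,6,10,14\},\qquad\{4,7,9,12\}.
\]
So $Q$ has width three. The map $s\mapsto16-s$ reverses the order of $Q$. It is
therefore enough to examine the eight incomparable pairs of $S$ and the pairs
$48$, $68$ and $78$.

\begin{proof}[Proof of Theorem \ref{three}]
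A linear extension of $S$ is one of the following $8\cdot3+3\cdot5=39$ words.
\begin{enumerate}
\item[(i)] One of $1234$, $2134$, $1243$, $2143$, $1324$, $1342$, $1423$, $1432$,
followed by one of $567$, $576$, $657$.
\item[(ii)] One of $123$, $213$, $132$, followed by one of $5467$, $5476$,
$5647$, $6457$, $6547$.
\end{enumerate}
For such a word $\sigma$, let $\mu(\sigma)$ be the number of letters after $5$.
It equals $2,2,1$ for the endings in (i) and $3,3,3,1,2$ for those in (ii).
Hence $\sum_\sigma\mu(\sigma)=8\cdot5+3\cdot12=76$.

Given linear extensions $\sigma$ of $S$ and $\sigma'$ of $S^*$, there are
$1+\mu(\sigma)+\mu(\sigma')$ places for the element $8$. Here $\mu(\sigma')$
counts the letters before $11$. So $\sigma$ is the restriction of exactly
\[
39(1+\mu(\sigma))+76=115+39\mu(\sigma)
\]
linear extensions of $Q$. This number is $193,193,154$ for the endings in (i),
with sum $540$. It is $232,232,232,154,193$ for those in (ii), with sum $1043$.
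Thus
\[
e(Q)=8\cdot540+3\cdot1043=7449 .
\]
For $s\in\{4,6,7\}$, the number of linear extensions of $Q$ with $8\prec s$ is
$39$ times the total number, over all $\sigma$, of gaps of $\sigma$ lying after
$5$ and before $s$. We obtain the following counts.
\[
\begin{array}{c|l@{\qquad}c|l}
2\prec1&2\cdot540+1043=2123&6\prec5&8\cdot154+3(154+193)=2273\\
3\prec2&3\cdot540+1043=2663&7\prec6&8\cdot193+3\cdot232=2240\\
4\prec2&3\cdot540=1620&8\prec4&39(3\cdot5)=585\\
4\prec3&4\cdot540=2160&8\prec6&39(8\cdot3+3\cdot6)=1638\\
5\prec4&3(3\cdot232+193)=2667&8\prec7&39(8\cdot4+3\cdot11)=2535\\
6\prec4&3(232+154+193)=1737&\multicolumn{2}{l}{}
\end{array}
\]
The largest count is $2667$, which is less than $7449/2$. Hence
$\delta(Q)=2667/7449=889/2483$. This is smaller than $14/39$ because
$39\cdot2667=104013<104286=14\cdot7449$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aig} M. Aigner, \emph{A note on merging}, Order \textbf{2} (1985),
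257--264.

\bibitem{ai} M. Aires, \emph{Proof of the Kahn--Saks conjecture},
arXiv:2609.30895 (2026).

\bibitem{acpp} M. Aires, S. H. Chan, I. Pak and G. Panova, \emph{Breaking the
infinite barrier in the 1/3--2/3 conjecture}, arXiv:2609.30888 (2026).

\bibitem{br} G. Brightwell, \emph{Balanced pairs in partial orders}, Discrete
Math. \textbf{201} (1999), 25--52.

\bibitem{bft} G. Brightwell, S. Felsner and W. T. Trotter, \emph{Balancing pairs
and the cross product conjecture}, Order \textbf{12} (1995), 327--349.

\bibitem{ch} E. Chen, \emph{A family of partially ordered sets with small
balance constant}, Electron. J. Combin. \textbf{25} (2018); arXiv:1709.05753.

\bibitem{gu} A. Gupta, \emph{Balance constants, majority cycles, and the Gold
Partition Conjecture through fourteen elements}, arXiv:2607.23926 (2026).

\bibitem{ks} J. Kahn and M. Saks, \emph{Balancing poset extensions}, Order
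\textbf{1} (1984), 113--126.

\bibitem{ki} S. S. Kislitsyn, \emph{Finite partially ordered sets and their
associated sets of permutations}, Mat. Zametki \textbf{4} (1968), 511--518.

\bibitem{li} N. Linial, \emph{The information-theoretic bound is good for
merging}, SIAM J. Comput. \textbf{13} (1984), 795--801.

\bibitem{os} E. J. Olson and B. E. Sagan, \emph{On the 1/3--2/3 Conjecture},
Order \textbf{35} (2018); arXiv:1706.04985.

\bibitem{pe} M. Peczarski, \emph{The worst balanced partially ordered
sets---ladders with broken rungs}, Exp. Math. \textbf{28} (2019), 181--184.

\bibitem{sah} A. Sah, \emph{Improving the 1/3--2/3 Conjecture for width two
posets}, Combinatorica \textbf{41} (2021); arXiv:1811.01500.

\bibitem{sa} M. Saks, \emph{Balancing linear extensions of ordered sets}, Order
\textbf{2} (1985), 327--330.

\bibitem{za} I. Zaguia, \emph{The 1/3-2/3 Conjecture for ordered sets whose
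cover graph is a forest}, Order \textbf{36} (2019); arXiv:1610.00809.

\end{thebibliography}

\end{document}
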